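\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\title{The Lower Critical Dimension of Anharmonic Crystals driven by Fractional Brownian Motion}
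\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vector-valued lattice crystals with a uniformly convex interaction, forced by Gaussian noise with Hurst parameter $H\in(0,1)$ and spatial spectrum $|k|^{-2\rho}$. Calculations for harmonic models predict long-range order exactly in dimensions $d>4H+2\rho$. We prove this for the nonlinear dynamics, including the borderline case, and determine the mean square displacement up to constants. In particular, independent fractional Brownian motions allow an ordered planar crystal precisely for $H<\frac12$ and an ordered chain precisely for $H<\frac14$. If the roughness exponent is less than one, we further show, at every noise strength, that the crystal is asymptotic to a harmonic crystal with renormalized elastic constants. This yields exact asymptotics and Gaussian scaling limits. The dynamics is not Markovian and has no known stationary law, so we work with the response to the noise and estimate it one time scale at a time. An example shows that the harmonic approximation can fail if the roughness exponent exceeds one.
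\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Anharmonic crystals are a basic model for elastic solids and, in the scalar case, for interfaces between two phases~\cite{BLL,FS}. Each site $x\in\Z^d$ carries a displacement $u(x)\in\R^m$, and the energy is $\sum_xV(\nabla u(x))$ for a convex potential $V$. The overdamped dynamics has the form
\begin{equation}\label{sde}
\diff u(t,x)=-\nabla^*V'(\nabla u(t))(x)\,\diff t+\sigma\,\diff W(t,x),\qquad u(0,x)=0,
\end{equation}
where $\sigma>0$; the notation is explained in Section~\ref{sec:crystal}. If the $W(\cdot,x)$ are independent Brownian motions, the system is reversible with respect to a Gibbs measure. The displacements are then tight only for $d>2$, see~\cite{BLL}. This is an instance of the theorem of Mermin and Wagner~\cite{MW,Mermin}, and one says that the lower critical dimension is two. Moreover, the large-scale equilibrium fluctuations of the scalar model are those of a harmonic model~\cite{NS,GOS}.\medskip

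Far from equilibrium the picture is different. Galliano, Cates and Berthier~\cite{GCB} observed long-range translational order in simulations of a driven planar crystal, and the same was found in models of biological tissue~\cite{KH}. The proposed mechanism is that anticorrelated forces hardly excite the slow, long waves. Ikeda~\cite{Ikeda1,Ikeda2} made this quantitative for noise with spectrum $|k|^{-2\rho}|\omega|^{-2\vartheta}$. In time, such a noise is the derivative of a fractional Brownian motion (fBm) with Hurst parameter $H=\vartheta+\frac12$. His prediction for the lower critical dimension is
\begin{equation}\label{dc}
d_c=2+2\rho+4\vartheta=4H+2\rho .
\end{equation}
It rests on dimensional analysis and on two models with linear equations of motion, the spherical model and the harmonic chain. For $\rho=0$ and $H\ge\frac12$, Al\'es and L\'opez~\cite{AL} studied interfaces with polynomial anharmonic terms by scaling arguments and simulations. They concluded that these terms do not change the exponents as long as the roughness exponent
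\begin{equation}\label{chi}
\chi:=\frac{d_c-d}{2}=2H+\rho-\frac d2
\end{equation}
is less than one.

It is not evident that~\eqref{dc} survives a nonlinearity. Nonlinear terms transfer fluctuations from high to low frequencies, and order is predicted only because the low frequencies are missing from the noise. In related models with conserved noise, nonlinear effects are indeed reported to generate an effective white noise~\cite{MC,MK}, which in the XY model destroys the order predicted by the linear theory~\cite{MK}. On the mathematical side, the equilibrium arguments of~\cite{BLL,NS,GOS} start from the Gibbs measure, which is no longer stationary. Armstrong and Dario~\cite{AD} obtain fluctuation bounds for the scalar Brownian model from the dynamics itself, by differentiating with respect to the noise and applying Gaussian concentration and Nash--Aronson estimates. We use the same differentiation. However, for $H<\frac12$ the derivative has to be estimated in a Sobolev norm of positive order in time, and for $m>1$ the scalar theory of De Giorgi and Nash does not apply. We are not aware of an earlier proof of~\eqref{dc} for any non-quadratic $V$ when $H\neq\frac12$.\medskip

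The aim of this work is to prove~\eqref{dc} for all $d$ and $m$, all $H\in(0,1)$, all $\rho$ with $-\min\{1,2H\}<\rho<d/2$, and every potential whose Hessian is bounded above and below by positive constants. For $t\ge2$ put
\[
\psi(t):=\begin{cases}t^{\chi}&\text{if }d<d_c,\\ \log t&\text{if }d=d_c,\\ 1&\text{if }d>d_c.\end{cases}
\]
Theorem~\ref{thm:main} states that $\e|u(t,0)|^2$ is comparable to $\sigma^2\psi(t)$. It also states that the translational order parameter tends to zero for $d\le d_c$ at every noise strength, and stays close to one for $d>d_c$ at weak noise. For $d>d_c$ the solution converges to a steady state (Theorem~\ref{thm:steady}).

We then go beyond orders of magnitude. Let $\chi<1$, which for $\rho=0$ and $d\ge2$ is no restriction. Theorem~\ref{thm:harmonic} shows that, to leading order, $u$ agrees with an effective harmonic crystal driven by the \emph{same} realization of the noise. Thus the nonlinearity changes the elastic constants but creates no additional noise at leading order. Neither $\sigma$ nor the anharmonicity has to be small. Our results concern crystals without defects; we make no claim about the $O(n)$ spin models, for which~\eqref{dc} was also proposed.\medskip

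Section~\ref{sec:background} introduces the model and collects tools from Gaussian analysis. In Section~\ref{sec:critical} we estimate the linearized system and deduce~\eqref{dc}. Section~\ref{sec:harmonic} constructs the effective crystal, proves the limit theorems and discusses the anharmonic chain as an example. Section~\ref{sec:outlook} lists open questions. The computation of the Malliavin derivative is given in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

\subsection{Anharmonic Crystals}\label{sec:crystal}

Fix $d,m\ge1$ and a finite set of bonds $\cB\subset\Z^d$ which contains the $d$ coordinate vectors. Let $\M:=(\R^m)^{\cB}$. For $u:\Z^d\to\R^m$ and $J:\Z^d\to\M$ we set
\[
\nabla u(x):=\big(u(x+b)-u(x)\big)_{b\in\cB},\qquad \nabla^*J(x):=\sum_{b\in\cB}\big(J_b(x-b)-J_b(x)\big).
\]
The symbol of $\nabla$ is the linear map $\mu(k)\xi:=((e^{ik\cdot b}-1)\xi)_{b\in\cB}$, $\xi\in\mathbb C^m$. The matrix $\mu(k)^*\mu(k)$ is the identity times $|\mu(k)|^2:=\sum_b|e^{ik\cdot b}-1|^2$, and $|\mu(k)|$ is comparable to $|k|$ on $\T:=[-\pi,\pi]^d$.

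We write $\hat f(k):=\sum_xf(x)e^{ik\cdot x}$ and $\langle f,u\rangle:=\sum_xf(x)u(x)$. The norm of $\ell^p(\Z^d)$ is $\|\cdot\|_p$, and $\|\cdot\|$ without a subscript is the norm of $L^2(\Omega)$. On $m\times m$ matrices we use the Frobenius norm. The following hypotheses hold throughout.

\begin{ass}\label{ass}
Uniformly Convex Case
\begin{enumerate}
\item[1)] \emph{Potential:} $V\in C^2(\M;\R)$, and $\lambda\le V''\le\Lambda$ as quadratic forms, where $0<\lambda\le\Lambda<\infty$.
\item[2)] \emph{Noise:} $H\in(0,1)$ and $-\min\{1,2H\}<\rho<d/2$.
\end{enumerate}
\end{ass}

\subsection{Fractional Noise on the Lattice}

The noise is a centered Gaussian field $W:\R\times\Z^d\to\R^m$, continuous in time, with
\[
\e[W^i(t,x)W^j(s,y)]=\frac{\delta_{ij}}2\big(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\big)\int_\T e^{ik\cdot(x-y)}|k|^{-2\rho}\frac{\diff k}{(2\pi)^d}.
\]
For $\rho=0$ these are independent fBms. Consider the Hilbert space with squared norm $\sum_xe^{-|x|}|u(x)|^2$. In this space $W$ has continuous paths and the drift of~\eqref{sde} is globally Lipschitz. Hence~\eqref{sde} has a unique pathwise solution there, and Gronwall's lemma gives $\e\sup_{s\le t}|u(s,x)|^2<\infty$.

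We realize $W$ on its canonical space $\Omega$. The shifts
\[
(\theta_{s,x}W)(t,y):=W(t+s,y+x)-W(s,y+x)
\]
preserve the law of $W$ and induce a strongly continuous unitary representation of $\R\times\Z^d$ on $L^2(\Omega)$. By the spectral theorem, $F\mapsto F\circ\theta_{s,x}$ is the multiplier $e^{i(s\omega+l\cdot x)}$ in spectral variables $(\omega,l)\in\R\times\T$. The generator $\partial$ of the time shifts is the multiplier $i\omega$. The spatial covariance tends to zero at infinity, so the spatial shifts are mixing. In particular, the multiplier $\ind_{\{l=0\}}$ is the expectation.

\begin{defi}
A random field $w$ on $\Z^d$ is \emph{$k$-covariant} if $w(x)=e^{ik\cdot x}w(0)\circ\theta_{0,x}$ for all $x$. In this case we write $\|w\|:=\|w(0)\|$.
\end{defi}

If $k$-covariant fields are identified with their values at the origin, then $\nabla$ acts as the multiplier $\nabla_k:=\mu(l+k)$, and $\nabla^*$ acts as its adjoint $\nabla_k^*$ in $L^2(\Omega)$. By uniqueness $u(t)$ is $0$-covariant. Hence the drift has mean zero and $\e u(t,x)=0$.

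\subsection{Variance Estimates for Gaussian Functionals}

For a function $g=g_r(y)$ on $\R\times\Z^d$ let $\tilde g(\omega,k):=\int e^{i\omega r}\hat g_r(k)\,\diff r$. By the spectral representation of fBm~\cite{PT}, the Wiener integral $\sum_y\int g_r(y)\,\diff W(r,y)$ of a deterministic $g$ has second moment
\begin{equation}\label{norm}
\|g\|_\cH^2:=\frac{c_H}{(2\pi)^d}\int_\T\int_\R|\tilde g(\omega,k)|^2\,\varpi(\omega,k)\,\diff\omega\,\diff k,\qquad \varpi(\omega,k):=|\omega|^{1-2H}|k|^{-2\rho},
\end{equation}
where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$. Let $\cH$ be the completion of the step functions in this norm. The norm is invariant under translations and reflections of time. The weight $\varpi$ is locally integrable, and scaling gives
\begin{equation}\label{volume}
\int_{\{|\kappa|^2+|\nu|\le R\}}\varpi(\nu,\kappa)\,\diff\nu\,\diff\kappa=CR^{2-\chi},\qquad 2-\chi>0 .
\end{equation}

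Let $D$ be the Malliavin derivative, with domain $\mathbb D^{1,2}$ and values in $L^2(\Omega;\cH)$. It is a closed operator, and it obeys the chain rule for $C^1$ functions with bounded derivative. The chaos expansion yields, for real, complex or vector-valued $F\in\mathbb D^{1,2}$,
\begin{equation}\label{poincare}
\|\e DF\|_\cH^2\le\e|F-\e F|^2\le\e\|DF\|_\cH^2 .
\end{equation}
The left side is the contribution of the first chaos, and the right inequality is the Gaussian Poincar\'e inequality. We refer to~\cite[Section~1.2]{Nualart} for these facts.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lower Critical Dimension}\label{sec:critical}

By~\eqref{poincare}, the variance of $u(t,0)$ is governed by its response to a small force applied at an earlier time. We first prove bounds on this response which use only ellipticity and spatial stationarity. We then cut the past into dyadic intervals and locate each piece in frequency space. Finally we return to~\eqref{sde}. In this section the positive constants $c,C,\delta$ depend only on $d,m,\cB,\lambda,\Lambda,H,\rho$.

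\subsection{The Linearized System}

A random field $a(s,x)$ of linear maps on $\M$ is called \emph{admissible} if it is continuous in $s$, $0$-covariant in $x$, and satisfies $p\cdot ap\ge\lambda|p|^2$ and $|ap|\le(\Lambda^2/\lambda)|p|$ for all $p\in\M$. We do not require symmetry. Let $P(t,s)$ be the propagator of
\[
\dot v=-\nabla^*a\nabla v,
\]
with matrix-valued kernel $P(t,s;x,y)$. The generator has finite range and bounded entries. Hence $P(t,s)$ is given by a Dyson series whose $n$-th term has norm at most $(C(t-s))^n/n!$ on $\ell^2$ and on $\ell^\infty$. For fixed $t$ and finitely supported $f:\Z^d\to\R$, the \emph{response function} is
\[
G^f_r(y):=\ind_{[0,t]}(r)\sum_xf(x)P(t,t-r;x,y),\qquad G:=G^{\delta_0}.
\]
By covariance,
\begin{equation}\label{average}
\hat G^f_r(k)=\sum_xf(x)e^{ik\cdot x}\,\hat G_r(k)\circ\theta_{0,x}.
\end{equation}
For $a=V''(\nabla u)$, Proposition~\ref{prop:malliavin} gives
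\begin{equation}\label{derivative}
D_{s,y}\langle f,u(t)\rangle=\sigma\,G^f_{t-s}(y).
\end{equation}

We will use one energy inequality repeatedly. Let $a$ be admissible, and let $w,J,h$ be $k$-covariant with $\dot w=-\nabla^*(a\nabla w+J)+h$ in $L^2(\Omega)$. Testing with $w$ gives
\begin{equation}\label{energy}
\frac{\diff}{\diff s}\|w\|^2\le-\lambda\|\nabla w\|^2+\lambda^{-1}\|J\|^2+2\|w\|\,\|h\|.
\end{equation}
Its first consequence is that a wave with wave vector $k$ hardly changes over times shorter than $|k|^{-2}$.

\begin{lem}\label{lem:waves}
Let $a$ be admissible. Then $\hat G_0(k)=\mathrm{Id}$, and for $r,r'\in[0,t]$ and $k\in\T$,
\[
\e|\hat G_r(k)|^2\le m,\qquad \e|\hat G_r(k)-\hat G_{r'}(k)|^2\le C|k|^2|r-r'|.
\]
\end{lem}

\begin{proof}
Let $|\xi|=1$ and $v_0(x):=e^{ik\cdot x}\xi$. Then $\hat G_r(k)\xi$ is the value of $P(t,t-r)v_0$ at the origin. By~\eqref{energy}, $P$ is a contraction on $k$-covariant fields, which gives the first bound. Now let $r<r'$. The field $w(s):=P(s,t-r')v_0-v_0$ vanishes at $s=t-r'$ and satisfies~\eqref{energy} with $J=a\nabla v_0$ and $h=0$. Thus $\|w(t-r)\|^2\le C|k|^2(r'-r)$. Since
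\[
P(t,t-r')v_0-P(t,t-r)v_0=P(t,t-r)\,w(t-r),
\]
the contraction property gives the second bound.
\end{proof}

The next estimate is an averaged form of Nash's bound which is valid for systems.

\begin{prop}\label{prop:nash}
Let $a$ be admissible. Then for $r\in[0,t]$,
\[
\e\|G_r\|_2^2\le m\int_\T e^{-2\lambda r|\mu(k)|^2}\frac{\diff k}{(2\pi)^d}\le C(1+r)^{-d/2}.
\]
\end{prop}

\begin{proof}
Restrict $a$ to $Q_N:=\{0,\dots,N-1\}^d$ and regard $Q_N$ as a discrete torus. Let $P_N$ be the propagator on this torus from time $t-r$ to time $t$, and let $s_1\ge s_2\ge\dots>0$ be its singular values. Let $\alpha_1\le\alpha_2\le\dots$ be the eigenvalues of $\lambda\nabla^*\nabla$ on the torus.

The symmetric part of $\nabla^*a\nabla$ dominates $\lambda\nabla^*\nabla$ at every time. By the min-max principle, the generator induced on the $n$-th exterior power has symmetric part at least $\alpha_1+\dots+\alpha_n$. The $n$-th exterior power of $P_N$ has norm $s_1\cdots s_n$, and therefore
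\[
s_1\cdots s_n\le e^{-r(\alpha_1+\dots+\alpha_n)}\qquad\text{for all }n\le mN^d.
\]
Put $x_j:=\log s_j^2$ and $y_j:=-2r\alpha_j$. The partial sums of $y_j-x_j$ are nonnegative, and $e^{x_j}$ is nonincreasing. Convexity and summation by parts give $\sum_j(e^{y_j}-e^{x_j})\ge\sum_je^{x_j}(y_j-x_j)\ge0$. Hence, for every realization of $a$,
\begin{equation}\label{trace}
\sum_{x,y\in Q_N}|P_N(x,y)|^2=\sum_js_j^2\le m\sum_{k\in(2\pi/N)Q_N}e^{-2\lambda r|\mu(k)|^2}.
\end{equation}
Suppose that $x$ has distance at least $\sqrt N$ from the boundary of $Q_N$. Then the first $c\sqrt N$ terms of the Dyson series for $P_N(x,\cdot)$ and for $P(t,t-r;x,\cdot)$ coincide. So the squared $\ell^2$ norms of these rows differ by $o(1)$ as $N\to\infty$, uniformly in $x$ and in the realization. By covariance, $\e\sum_y|P_N(x,y)|^2=\e\|G_r\|_2^2+o(1)$ for all such $x$. We take expectations in~\eqref{trace}, divide by $N^d$ and let $N\to\infty$.
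\end{proof}

\begin{rem}
The contraction of volumes used here is familiar from dimension estimates for attractors~\cite{CF}, and the passage from products to sums is due to Weyl. That stationarity can replace regularity theory in averaged Green's function bounds was shown for elliptic systems in~\cite{CGO}. Much finer bounds for parabolic systems are obtained in~\cite{PWX} under a spectral gap condition on the coefficients. No such condition is known for $V''(\nabla u)$ in our setting.
\end{rem}

\subsection{Separation of Time Scales}

The norm~\eqref{norm} is nonlocal in time. Nevertheless, the part of the response with $r$ of order $T$ is concentrated on frequencies with $|k|^2+|\omega|$ of order $1/T$, so that different time scales are almost orthogonal. We isolate the properties which imply this.

\begin{defi}
Let $T\ge1$. A random function $g$ on $\R\times\Z^d$ which vanishes for $r$ outside an interval $I\subset[0,T]$ is a \emph{block of size $T$} if
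\begin{enumerate}
\item[(B1)] $\e|\hat g_r(k)|^2\le C$ and $\e|\hat g_r(k)-\hat g_{r'}(k)|^2\le C|k|^2|r-r'|$ for $r,r'\in I$ and $k\in\T$,
\item[(B2)] $\e\int_I\|\nabla g_r\|_2^2\,\diff r\le CT^{-d/2}$,
\item[(B3)] $\e\int_\R\|g_{r+h}-g_r\|_2^2\,\diff r\le ChT^{-d/2}$ for all $h>0$.
\end{enumerate}
Its \emph{amplitude} is $n(g):=(T^{-\chi}\,\e\|g\|_\cH^2)^{1/2}$.
\end{defi}

The difference of two blocks with the same $T$ and $I$ is again a block, with a larger constant.

\begin{lem}\label{lem:blocks}
Let $a$ be admissible, $T_0\ge1$, $\|f\|_1\le1$ and $\|f\|_2^2\le T_0^{-d/2}$. Put $T_j:=2^jT_0$, $I_0:=[0,T_0]\cap[0,t]$ and $I_j:=(T_{j-1},T_j]\cap[0,t]$ for $j\ge1$. Then $G^f\ind_{I_j}$ is a block of size $T_j$.
\end{lem}

\begin{proof}
Property (B1) follows from Lemma~\ref{lem:waves} and~\eqref{average}. The rows of $G^f$ solve the adjoint equation
\[
\partial_rG^f_r=-\nabla^*a(t-r)^\top\nabla G^f_r,\qquad G_0^f=f\,\mathrm{Id},
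\]
so that $\partial_r\|G_r^f\|_2^2\le-2\lambda\|\nabla G_r^f\|_2^2$. In particular $\|G^f_r\|_2^2\le mT_0^{-d/2}$. Minkowski's inequality and Proposition~\ref{prop:nash} give $\e\|G_r^f\|_2^2\le C(1+r)^{-d/2}$. Hence $\e\|G^f_r\|_2^2\le CT_j^{-d/2}$ on the closure of $I_j$, and (B2) follows by integrating the differential inequality.

For (B3), the set of $r$ such that exactly one of $r,r+h$ lies in $I_j$ has measure at most $2h$. It contributes at most $ChT_j^{-d/2}$. If both points lie in $I_j$, we test the adjoint equation with $G^f_{r+h}-G^f_r$ and obtain
\[
\|G^f_{r+h}-G^f_r\|_2^2\le C\int_0^h\big(\|\nabla G^f_{r+h}\|_2+\|\nabla G^f_r\|_2\big)\|\nabla G^f_{r+s}\|_2\,\diff s .
\]
By the Cauchy--Schwarz inequality, the integral over these $r$ is at most $Ch\int_{I_j}\|\nabla G^f_r\|_2^2\,\diff r$. Now apply (B2).
\end{proof}

Property (B3) is the classical half derivative in time of weak solutions to parabolic equations~\cite[Chapter~III]{LSU}. It suffices for our purpose because~\eqref{norm} contains only $\frac12-H$ derivatives in time.

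\begin{lem}\label{lem:spectrum}
Let $g$ be a block of size $T$. Set $S(\nu,\kappa):=T^{-2}\,\e|\tilde g(\nu/T,\kappa/\sqrt T)|^2$ for $\kappa\in\sqrt T\,\T$, and $S:=0$ otherwise. Then $S\le C$,
\begin{equation}\label{amplitude}
n(g)^2=\frac{c_H}{(2\pi)^d}\iint S\varpi\,\diff\nu\,\diff\kappa\le C,
\end{equation}
and for all $R\ge1$,
\begin{equation}\label{tails}
\iint_{\{|\kappa|^2+|\nu|\notin[1/R,R]\}}S\varpi\,\diff\nu\,\diff\kappa\le CR^{-\delta}.
\end{equation}
\end{lem}

\begin{proof}
The identity in~\eqref{amplitude} is a change of variables, and $S\le C$ follows from (B1). By~\eqref{volume}, the region $|\kappa|^2+|\nu|<1/R$ contributes at most $CR^{\chi-2}$, and the region $|\kappa|^2+|\nu|\le2$ contributes at most $C$. It remains to treat $|\kappa|^2+|\nu|>R$ for $R\ge2$.

We combine (B2) once with the Cauchy--Schwarz inequality in time and once with Plancherel's theorem in time. This gives
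\begin{equation}\label{space}
\sup_\nu\int|\kappa|^2S\,\diff\kappa\le C,\qquad\iint|\kappa|^2S\,\diff\nu\,\diff\kappa\le C .
\end{equation}
Next, (B1) implies $\e\int_\R|\hat g_{r+h}(k)-\hat g_r(k)|^2\diff r\le Ch(1+T|k|^2)$. We apply Plancherel's theorem to this bound and to (B3), and average over $h\in[0,2T/R']$. The average of $|e^{i\omega h}-1|^2$ is at least one for $|\omega|\ge R'/T$. Hence, for all $R'>0$,
\begin{equation}\label{time}
\sup_{|\kappa|\le1}\int_{|\nu|\ge R'}S\,\diff\nu\le\frac C{R'},\qquad\iint_{|\nu|\ge R'}S\,\diff\nu\,\diff\kappa\le\frac C{R'} .
\end{equation}
We split the region $|\kappa|^2+|\nu|>R$ into three parts.
\begin{enumerate}
\item[1)] If $|\kappa|\le1$, then $|\nu|>R/2$. The first bound in~\eqref{time}, summed over dyadic values of $R'$, gives a contribution of at most $CR^{-2H}$. Here we use $\rho<d/2$.
\item[2)] If $|\nu|\le1$, then $|\kappa|^2>R/2$ and $|\kappa|^{-2\rho}\le CR^{-1-\rho}|\kappa|^2$. The first bound in~\eqref{space} gives $CR^{-1-\rho}$. Here we use $H<1$ and $\rho>-1$.
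\item[3)] If $|\kappa|,|\nu|>1$, then $\varpi\le(|\kappa|^2+|\nu|)^\beta$ with $\beta:=(-\rho)_++(1-2H)_+$. Assumption~\ref{ass} gives $\beta<1$. By the second bounds in~\eqref{space} and~\eqref{time}, the integral of $S$ over $\{|\kappa|^2+|\nu|>R'\}$ is at most $C/R'$. Dyadic summation gives $CR^{\beta-1}$.
\end{enumerate}
This proves~\eqref{tails} and the bound in~\eqref{amplitude}.
\end{proof}

\begin{prop}\label{prop:sum}
For finitely many blocks $g^j$ of sizes $T_j=2^jT_0$,
\[
\e\Big\|\sum_jg^j\Big\|_\cH^2\le C\sum_jT_j^\chi\,n(g^j)\le C\sum_jT_j^\chi .
\]
\end{prop}

\begin{proof}
Let $i\le j$, and split the integral defining $\e\langle g^i,g^j\rangle_\cH$ at $|k|^2+|\omega|=(T_iT_j)^{-1/2}$. We use~\eqref{tails} with $R=2^{(j-i)/2}$, for $g^i$ below this threshold and for $g^j$ above it. The other factor is bounded by~\eqref{amplitude}. The Cauchy--Schwarz inequality gives
\[
|\e\langle g^i,g^j\rangle_\cH|\le C(T_iT_j)^{\chi/2}\,2^{-\delta(j-i)/4}.
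\]
The left side is also at most $(T_iT_j)^{\chi/2}n(g^i)n(g^j)$. The geometric mean of the two bounds is at most
\[
C\,2^{-\delta(j-i)/8}\big(T_i^\chi n(g^i)+T_j^\chi n(g^j)\big).
\]
Summation over $i$ and $j$ proves the first inequality. The second follows from~\eqref{amplitude}.
\end{proof}

\subsection{Back to the Nonlinear System}

For $q\in\R^m$, the translational order parameter is
\[
M_t(q):=\e\,e^{iq\cdot u(t,0)}.
\]
Since the spatial shifts are mixing, $M_t(q)$ is the almost sure spatial average of $e^{iq\cdot u(t,x)}$, and $\e\,e^{iq\cdot(u(t,x)-u(t,0))}\to|M_t(q)|^2$ as $|x|\to\infty$. If $m=d$ and $q$ is a reciprocal lattice vector, then $M_t(q)$ is the amplitude of a Bragg peak.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following holds for all $\sigma>0$, $t\ge2$ and $q\ne0$.
\begin{enumerate}
\item[1)] $c\,\sigma^2\psi(t)\le\e|u(t,0)|^2\le C\sigma^2\psi(t)$.
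\item[2)] If $d>4H+2\rho$, then $|M_t(q)|\ge1-C\sigma^2|q|^2$.
\item[3)] If $d\le4H+2\rho$, then $|M_t(q)|\le C\big(\sigma^2|q|^2\psi(t)\big)^{-1/(2+4H)}$, which tends to zero as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:blocks} with $a=V''(\nabla u)$, $f=\delta_0$ and $T_0=1$. Since $u(t,0)$ is centered, \eqref{poincare}, \eqref{derivative} and Proposition~\ref{prop:sum} give
\[
\e|u(t,0)|^2\le\sigma^2\,\e\|G\|_\cH^2\le C\sigma^2\sum_{1\le2^j\le2t}2^{j\chi}\le C\sigma^2\psi(t).
\]
This is the upper bound in 1). Statement 2) follows from $\cos z\ge1-z^2/2$.

For the other claims let $F:=\Theta(q\cdot u(t,0))$, where $\Theta(z)=z$ or $\Theta(z)=e^{iz}$. In both cases $|\Theta'|=1$. Put $\alpha:=|\e\,\Theta'(q\cdot u(t,0))|\le1$, and assume $\alpha>0$, since otherwise there is nothing to prove. After reflecting time, the spatial Fourier transform of $\e DF$ is
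\[
h_r(k):=\sigma\,\e\big[\Theta'(q\cdot u(t,0))\,q^\top\hat G_r(k)\big].
\]
By Lemma~\ref{lem:waves}, $|h_0(k)|=\sigma|q|\alpha$ and $|h_r(k)-h_0(k)|\le C\sigma|q||k|\sqrt r$ for $r\le t$. Hence, with a sufficiently small $c_0\in(0,1)$,
\[
|h_r(k)-h_0(k)|\le\tfrac12\sigma|q|\alpha\qquad\text{for }0\le r\le T:=c_0\,\alpha^2\min\{t,|k|^{-2}\}.
\]
Fix a smooth probability density $\zeta$ supported in $(0,1)$, with Fourier transform $\tilde\zeta$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\frac{\sigma^2|q|^2\alpha^2}4\le\Big|\int h_r(k)\,\zeta\Big(\frac rT\Big)\frac{\diff r}T\Big|^2\le\int|\tilde\zeta(T\omega)|^2|\omega|^{2H-1}\diff\omega\int\Big|\int e^{i\omega r}h_r(k)\,\diff r\Big|^2|\omega|^{1-2H}\diff\omega .
\]
The first factor on the right equals $CT^{-2H}$. We multiply by $T^{2H}|k|^{-2\rho}$, integrate over $k$ and use the lower bound in~\eqref{poincare}. The result is
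\[
\e|F-\e F|^2\ge c\,\sigma^2|q|^2\alpha^{2+4H}\int_\T\min\{t,|k|^{-2}\}^{2H}|k|^{-2\rho}\,\diff k\ge c\,\sigma^2|q|^2\alpha^{2+4H}\psi(t).
\]
For $\Theta(z)=z$ we have $\alpha=1$, which gives the lower bound in 1). For $\Theta(z)=e^{iz}$ we have $\alpha=|M_t(q)|$, and the left side is at most one. This gives 3).
\end{proof}

\begin{rem}
In the proof of 3), the first chaos takes over the role which Bogoliubov's inequality has in equilibrium~\cite{MW,Mermin}. For $\rho=0$, order persists at weak noise exactly when $H<d/4$. Thus anticorrelated noise can order a crystal in one or two dimensions, whereas arbitrarily weak noise with $H\ge\frac34$ destroys the order in three dimensions.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Harmonic Approximation}\label{sec:harmonic}

We now assume $\chi<1$, except in Proposition~\ref{prop:fail}. Constants may also depend on $V$ and $\sigma$. We first show that the strain $\nabla u$ approaches a stationary field. The linearized equation then homogenizes, so the Malliavin derivative of $u$ becomes deterministic on large scales. By~\eqref{poincare}, this forces $u$ to be close to a Wiener integral. The idea of deducing Gaussian fluctuations from the homogenization of a linearized equation goes back to Naddaf and Spencer~\cite{NS}.

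\subsection{The Stationary Regime}

Let $\eta_s:=\nabla u(s,0)\circ\theta_{-s,0}$. This is the strain at the space-time origin for the crystal started at time $-s$, and $\nabla u(s,x)=\eta_s\circ\theta_{s,x}$. For noise with finite range of dependence, attracting stationary gradients of monotone equations were constructed in~\cite{CDS}. In our setting they can be obtained from Theorem~\ref{thm:main}.

\begin{lem}\label{lem:strain}
There is $\eta\in L^2(\Omega;\M)$ such that
\[
\Delta(t):=\int_0^t\|\eta_s-\eta\|^2\,\diff s\le C_\gamma(1+t)^\gamma\qquad\text{for all }t\ge0.
\]
Here $\gamma=\chi$ if $0<\chi<1$, $\gamma\in(0,1)$ is arbitrary if $\chi=0$, and $\gamma=0$ if $\chi<0$.
\end{lem}

\begin{proof}
For $h\ge0$, the process $u(s+h)\circ\theta_{-h,0}$ solves the equation in~\eqref{sde} for $s\ge0$ with the same noise as $u(s)$. Their difference $w$ solves $\dot w=-\nabla^*a\nabla w$ with the admissible coefficient $a=\int_0^1V''(\nabla u+z\nabla w)\,\diff z$. By~\eqref{energy} and Theorem~\ref{thm:main},
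\begin{equation}\label{dissipation}
\int_0^\infty\|\eta_{s+h}-\eta_s\|^2\,\diff s\le\lambda^{-1}\e|u(h,0)|^2\le C(1+h)^\gamma .
\end{equation}
For $R\ge1$ let $\bar\eta_R:=R^{-1}\int_R^{2R}\eta_s\,\diff s$. Jensen's inequality and~\eqref{dissipation} give
\[
\int_R^{4R}\|\eta_s-\bar\eta_R\|^2\,\diff s\le\frac2R\int_0^{3R}C(1+h)^\gamma\,\diff h\le CR^\gamma .
\]
Hence $\|\bar\eta_{2R}-\bar\eta_R\|^2\le CR^{\gamma-1}$. Since $\gamma<1$, the sequence $\bar\eta_{2^j}$ converges to some $\eta$, and for $R=2^j$ we obtain
\begin{equation}\label{dyadic}
\int_R^{4R}\|\eta_s-\eta\|^2\,\diff s\le CR^\gamma.
\end{equation}
If $\gamma>0$, summing over $j$ proves the claim. If $\gamma=0$, then~\eqref{dissipation} and Jensen's inequality give
\[
\int_0^t\Big\|\eta_s-\frac1R\int_R^{2R}\eta_{s+h}\,\diff h\Big\|^2\diff s\le C.
\]
By~\eqref{dyadic}, the inner average tends to $\eta$ as $R=2^j\to\infty$, uniformly in $s\le t$. Thus $\Delta(t)\le C$.
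\end{proof}

Above the critical dimension the displacement itself converges.

\begin{theorem}\label{thm:steady}
Let $d>4H+2\rho$. There is $U\in L^2(\Omega;\R^m)$ such that $u^\infty(t,x):=U\circ\theta_{t,x}$ is a stationary solution of the equation in~\eqref{sde}, and $\e|u(t,0)-u^\infty(t,0)|^2\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Put $U_t:=u(t,0)\circ\theta_{-t,0}$. Then $D_{-r,y}U_t=\sigma G^{(t)}_r(y)$, where $G^{(t)}$ is the response at time zero for the coefficient $V''(\eta_{t+s}\circ\theta_{s,x})$, $s\in[-t,0]$. Fix $R=2^j$. Since $\chi<0$, Proposition~\ref{prop:sum} gives
\[
\e\|G^{(t)}\ind_{(R,\infty)}\|_\cH^2\le CR^\chi\qquad\text{for all }t.
\]
As $\Delta$ is bounded, $\int_{t-R}^t\|\eta_s-\eta\|^2\diff s\to0$. So for every $x$ the coefficient converges in $L^2([-R,0]\times\Omega)$ as $t\to\infty$. By the Dyson series, $\hat G^{(t)}_r(k)$ converges in $L^2(\Omega)$ for all $r\le R$ and all $k$. On $[0,R]$ this function and its derivative in $r$ are bounded by a deterministic constant $C_R$. Hence the space-time Fourier transform of $G^{(t)}\ind_{[0,R]}$ is bounded by $C_R/(1+|\omega|)$, and $G^{(t)}\ind_{[0,R]}$ converges in $L^2(\Omega;\cH)$ by dominated convergence.

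Letting $R\to\infty$, we see that $DU_t$ is a Cauchy family. The $U_t$ are centered, so by~\eqref{poincare} they converge in $L^2(\Omega)$ to some $U$. Therefore $\|u(t,0)-u^\infty(t,0)\|=\|U_t-U\|\to0$. Finally, the solution started at time $-h$ is $U_{t+h}\circ\theta_{t,x}$. Letting $h\to\infty$ in its integral equation shows that $u^\infty$ is a solution.
\end{proof}

\subsection{The Effective Elastic Constants}

We construct the corrector by a Neumann series, as in~\cite{CN}. Let $\cK$ be the multiplier
\[
\cK(\omega,l):=\ind_{\{l\ne0\}}\,\frac{\Lambda\,\mu(l)\mu(l)^*}{i\omega+\Lambda|\mu(l)|^2}
\]
on the complexification of $L^2(\Omega;\M)$. It maps real variables to real variables. For each $(\omega,l)$ it is an orthogonal projection times a number $z$ with $\operatorname{Re}z=|z|^2$. Consequently
\begin{equation}\label{K}
\|\cK Z\|^2=\operatorname{Re}\e\big[\overline{Z}\cdot\cK Z\big]\le\|Z\|^2,\qquad\e[\cK Z]=0 .
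\end{equation}
Let $a_\infty:=V''(\eta)$. The map $1-a_\infty/\Lambda$ has operator norm at most $1-\lambda/\Lambda$. Thus for $p\in\M$ the equations
\[
\Phi=\cK Z,\qquad Z=(1-a_\infty/\Lambda)(p+\Phi)
\]
have a unique solution. It is linear in $p$ and satisfies $\|p+\Phi\|\le(\Lambda/\lambda)|p|$. We define the flux and the \emph{effective tensor} by
\[
J:=a_\infty(p+\Phi)=\Lambda(p+\Phi-Z),\qquad\bar a\,p:=\e J .
\]
By~\eqref{K} we have $\e\Phi=0$ and $\e[\Phi\cdot J]=0$. Therefore
\[
p\cdot\bar ap=\e\big[(p+\Phi)\cdot a_\infty(p+\Phi)\big]\ge\lambda|p|^2,\qquad|\bar ap|\le(\Lambda^2/\lambda)|p|.
\]
So the constant coefficient $\bar a$ is admissible. Its response function $\bar G$ has spatial Fourier transform $e^{-rL(k)}$, where
\[
L(k):=\mu(k)^*\,\bar a\,\mu(k).
\]
From now on $G$ denotes the response function for $a=V''(\nabla u)$.

\begin{lem}\label{lem:hom}
Fix $\kappa\in\R^d\setminus\{0\}$ and put $k:=\kappa/\sqrt T$. If $t$ and $T$ vary in such a way that $(1+\Delta(t))/T\to0$, then
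\[
\sup_{0\le r\le\min\{t,T\}}\e\big|\hat G_r(k)-e^{-rL(k)}\big|^2\to0 .
\]
\end{lem}

\begin{proof}
We extend $\Phi,Z,J$ linearly to complex $p$. Since $T\to\infty$, we may assume $|k|\le\frac14$. Using the multiplier calculus, define
\[
Z^k:=\ind_{\{|l|>\sqrt{|k|}\}}Z,\qquad\varphi^k:=\frac{\Lambda\,\mu(l+k)^*}{i\omega+\Lambda|\mu(l+k)|^2}\,Z^k,\qquad J^k:=\bar ap+\Lambda(\nabla_k\varphi^k-Z^k).
\]
We indicate their dependence on $p$ by square brackets. For $|l|>\sqrt{|k|}$ we have $|\mu(l+k)|\ge c\sqrt{|k|}$. Hence $\varphi^k$ lies in the domain of $\partial$, and
\begin{equation}\label{corrector}
\|\varphi^k\|\le C|k|^{-1/2}|p|,\qquad\partial\varphi^k=-\nabla_k^*(J^k-\bar ap).
\end{equation}
As $k\to0$, dominated convergence in the spectral representation gives $\nabla_k\varphi^k\to\Phi$ and $Z^k\to Z-\e Z$ in $L^2(\Omega)$. Since $\bar ap=\Lambda(p-\e Z)$, it follows that $J^k\to J$. These limits are uniform in $|p|\le1$.

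Let $|\xi_0|=1$. For $s\in[t-r,t]$ set $\xi(s):=e^{-(s-t+r)L(k)}\xi_0$ and $p(s):=\mu(k)\xi(s)$. Then $|p|\le C|k|$, $|\dot p|\le C|k|^3$ and $\dot\xi=-\nabla_k^*(\bar ap)$. We compare $v(s):=P(s,t-r)(e^{ik\cdot x}\xi_0)$ with
\[
z(s,x):=e^{ik\cdot x}\big(\xi(s)+\varphi^k[p(s)]\circ\theta_{s,x}\big).
\]
By~\eqref{corrector},
\[
\dot z=-\nabla^*\big(e^{ik\cdot x}J^k[p]\circ\theta_{s,x}\big)+e^{ik\cdot x}\varphi^k[\dot p]\circ\theta_{s,x}.
\]
Thus $w:=v-z$ is $k$-covariant and solves $\dot w=-\nabla^*(a\nabla w+E)+h$, where $\|h\|\le C|k|^{5/2}$ and
\[
E(s,x)=e^{ik\cdot x}\Big(V''(\eta_s)\big(p+\nabla_k\varphi^k[p]\big)-J^k[p]\Big)\circ\theta_{s,x}.
\]
The limits above give
\[
\|E(s)\|\le o(|k|)+\big\|\big(V''(\eta_s)-V''(\eta)\big)(p+\Phi[p])\big\|.
\]
Since $V''$ is bounded and continuous, the functional
\[
\eta'\mapsto\sup_{|p|\le1}\big\|\big(V''(\eta')-V''(\eta)\big)(p+\Phi[p])\big\|^2
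\]
is bounded on $L^2(\Omega;\M)$ and tends to zero as $\eta'\to\eta$. For every $\delta'>0$ it is therefore at most $\delta'+C_{\delta'}\|\eta'-\eta\|^2$.

We have $\|w(s)\|\le C$ and $\|w(t-r)\|^2\le C|k|$. Integrating~\eqref{energy} and using $r|k|^2\le|\kappa|^2$, we find
\[
\|w(t)\|^2\le C|k|+C|\kappa|^2\big(o(1)+\delta'\big)+C_{\delta'}|\kappa|^2\,\frac{\Delta(t)}T .
\]
As $\delta'$ is arbitrary, $\|w(t)\|\to0$ uniformly in $r$ and $\xi_0$. This finishes the proof, because $v(t,0)=\hat G_r(k)\xi_0$ and $\|z(t,0)-e^{-rL(k)}\xi_0\|^2\le C|k|$.
\end{proof}

\subsection{Limit Theorems}

Let $\bar u$ be the harmonic crystal with tensor $\bar a$, driven by the same noise as $u$:
\[
\diff\bar u=-\nabla^*\bar a\nabla\bar u\,\diff t+\sigma\,\diff W,\qquad\bar u(0)=0 .
\]
For $f\in C_c^\infty(\R^d)$ and $\eps\in(0,1]$ we write $f_\eps(x):=\eps^df(\eps x)$.

\begin{theorem}\label{thm:harmonic}
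Suppose that Assumption~\ref{ass} holds, $\chi<1$ and $\sigma>0$.
\begin{enumerate}
\item[1)] For every $f\in C_c^\infty(\R^d)$ and $\tau<\infty$,
\[
\lim_{\eps\to0}\ \sup_{t\le\tau\eps^{-2}}\eps^{2\chi}\,\e\big|\langle f_\eps,u(t)-\bar u(t)\rangle\big|^2=0 .
\]
If $\chi<0$, the supremum may be taken over all $t\ge0$.
\item[2)] If $\chi\ge0$, then $\e|u(t,0)-\bar u(t,0)|^2=o(\psi(t))$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $f$ be a function on $\Z^d$, with $T_0$ as in Lemma~\ref{lem:blocks}. Then $g^j:=(G^f-\bar G^f)\ind_{I_j}$ is a block of size $T_j$. By~\eqref{poincare} and Proposition~\ref{prop:sum},
\begin{equation}\label{difference}
\e\big|\langle f,u(t)-\bar u(t)\rangle\big|^2\le C\sum_{j:\,I_j\ne\emptyset}T_j^\chi\,n(g^j).
\end{equation}
We claim that
\begin{equation}\label{small}
n(g^j)\to0\quad\text{as }\ \frac{1+\Delta(t)}{T_j}\to0,\quad\text{uniformly in }f,\ T_0,\ j,\ t.
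\end{equation}
Take any sequence of data along which the ratio tends to zero, and let $S$ be the function associated with $g^j$ in Lemma~\ref{lem:spectrum}. By~\eqref{average} and Minkowski's inequality, $S(\nu,\kappa)$ is at most the supremum in Lemma~\ref{lem:hom} with $T=T_j$. So $S\to0$ almost everywhere. Since $S\le C$, the integral of $S\varpi$ over any bounded set tends to zero. The tails are uniformly small by~\eqref{tails}. This proves~\eqref{small}.

For 1), a fixed multiple of $f_\eps$ satisfies the hypotheses of Lemma~\ref{lem:blocks} with $T_0=\eps^{-2}$. If $t\le\tau\eps^{-2}$, the sum in~\eqref{difference} has a bounded number of terms, and $(1+\Delta(t))/T_0\to0$ by Lemma~\ref{lem:strain}. Hence the sum is $o(T_0^\chi)=o(\eps^{-2\chi})$. If $\chi<0$, then $\Delta$ is bounded and $\sum_jT_j^\chi\le CT_0^\chi$, so no restriction on $t$ is needed.

For 2), take $f=\delta_0$ and $T_0=1$. Let $\gamma$ be as in Lemma~\ref{lem:strain}, and fix $\gamma'\in(\gamma,1)$. By~\eqref{small}, the terms with $T_j\ge t^{\gamma'}$ contribute $o(\psi(t))$. If $\chi>0$, the remaining terms contribute at most $Ct^{\gamma'\chi}=o(t^\chi)$. If $\chi=0$, they contribute at most $C(1+\gamma'\log t)$ with $C$ independent of $\gamma'$, and $\gamma'$ can be chosen arbitrarily small.
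\end{proof}

The asymptotics of $u$ can now be read off from those of $\bar u$, whose Fourier modes are fractional Ornstein--Uhlenbeck processes. For an $m\times m$ matrix $L$ with positive definite Hermitian part and $t\in(0,\infty]$, put
\[
X_t(L):=c_H\int_\R Y(\omega)Y(\omega)^*\,|\omega|^{1-2H}\,\diff\omega,\qquad Y(\omega):=\int_0^te^{(i\omega-L)r}\,\diff r .
\]
The matrix $Y(\omega)=(L-i\omega)^{-1}(1-e^{(i\omega-L)t})$ is invertible, and $|Y(\omega)|\le C\min\{t,(1+|\omega|)^{-1}\}$ locally uniformly in $L$. So $X_t(L)$ is positive definite and jointly continuous, also at $t=\infty$. It satisfies $X_t(sL)=s^{-2H}X_{st}(L)$ for $s>0$. By~\eqref{norm},
\begin{equation}\label{covariance}
\cov\big(\langle f,\bar u(t)\rangle\big)=\sigma^2\int_\T|\hat f(k)|^2X_t(L(k))\,|k|^{-2\rho}\frac{\diff k}{(2\pi)^d}.
\end{equation}
For symmetric $L$, the identity $\int_\R|\omega|^{1-2H}(1+\omega^2)^{-1}\diff\omega=\pi/\sin(\pi H)$ gives
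\begin{equation}\label{fou}
X_\infty(L)=H\Gamma(2H)\,L^{-2H}.
\end{equation}
This is the known stationary covariance of the fractional Ornstein--Uhlenbeck process; for $H>\frac12$ see~\cite[Sections~3.1 and~4.1]{EKN}. Finally, in terms of the $m\times m$ blocks $\bar a_{bb'}$ of $\bar a$, we have locally uniformly
\[
\eps^{-2}L(\eps\kappa)\to L_0(\kappa):=\sum_{b,b'\in\cB}(\kappa\cdot b)(\kappa\cdot b')\,\bar a_{bb'}\qquad\text{as }\eps\to0.
\]

\begin{cor}\label{cor:clt}
Under the hypotheses of Theorem~\ref{thm:harmonic}, the following limits hold in law and with convergence of covariances.
\begin{enumerate}
\item[1)] If $0\le\chi<1$, then $u(t,0)/\sqrt{\psi(t)}\to\mathcal N(0,\sigma^2\Sigma)$ as $t\to\infty$, where
\[
\Sigma=\int_{\R^d}X_1(L_0(\kappa))\frac{|\kappa|^{-2\rho}\,\diff\kappa}{(2\pi)^d}\ \text{ if }\chi>0,\qquad\Sigma=\frac1{2(2\pi)^d}\int_{S^{d-1}}X_\infty(L_0(\kappa))\,\diff\kappa\ \text{ if }\chi=0.
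\]
\item[2)] As $\eps\to0$, the variables $\eps^\chi\langle f_\eps,u(t\eps^{-2})\rangle$ converge, jointly for finitely many pairs $(f,t)$, to $\langle f,\cU(t)\rangle$. Here $\cU$ solves the fractional Edwards--Wilkinson equation
\[
\partial_t\cU=\sum_{b,b'}\bar a_{bb'}\,\partial_b\partial_{b'}\cU+\sigma\dot{\mathcal W},\qquad\cU(0)=0,
\]
and $\dot{\mathcal W}$ has independent Gaussian components with spectral density $c_H(2\pi)^{-d}\varpi$ on $\R\times\R^d$.
\item[3)] If $\chi<0$, then $\eps^\chi\langle f_\eps,u^\infty(0)\rangle$ converges to a centered Gaussian vector with covariance
\[
\sigma^2\int_{\R^d}|\hat f(\kappa)|^2X_\infty\big(L_0(\kappa/|\kappa|)\big)\,|\kappa|^{-4H-2\rho}\frac{\diff\kappa}{(2\pi)^d},\qquad\hat f(\kappa):=\int_{\R^d}f(x)e^{i\kappa\cdot x}\diff x.
\]
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:harmonic} we may replace $u$ by the Gaussian field $\bar u$. In 3) we use the uniformity in $t$ and let $t\to\infty$ first, by Theorem~\ref{thm:steady}. It remains to compute limits of covariances.

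After the substitution $(\omega,k)=(\eps^2\nu,\eps\kappa)$, the variable $\eps^\chi\langle f_\eps,\bar u(t\eps^{-2})\rangle$ corresponds in~\eqref{norm} to the kernel
\[
\sigma\,\ind_\T(\eps\kappa)\,\hat f_\eps(\eps\kappa)\int_0^te^{i\nu s}\exp\big(-(t-s)\eps^{-2}L(\eps\kappa)\big)\,\diff s .
\]
This converges pointwise to the kernel of $\langle f,\cU(t)\rangle$. The time integral is bounded by $C\min\{t,(|\kappa|^2+|\nu|)^{-1}\}$. By Poisson summation, $\hat f_\eps(\eps\kappa)$ decays faster than any power of $|\kappa|$ on $\eps^{-1}\T$, uniformly in $\eps$. Dominated convergence gives 2).

By~\eqref{volume}, the function $(|\kappa|^2+|\nu|)^{-2}\varpi$ is integrable near the origin if $\chi<0$, and near infinity if $\chi>0$. In the first case, dominated convergence also applies to~\eqref{covariance} with $t=\infty$, which gives 3). In the second case it applies with $\hat f_\eps$ replaced by $1$, which gives 1) for $\chi>0$.

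If $\chi=0$, the integrand of~\eqref{covariance} for $f=\delta_0$ equals $|k|^{-d}X_{t|k|^2}(L(k)/|k|^2)$. The last factor is at most $C\min\{t|k|^2,1\}^{2H}$. For fixed $R$, the regions $|k|\le Rt^{-1/2}$ and $|k|\ge1/R$ therefore contribute $O(1)$. Between them the last factor is uniformly close to $X_\infty(L_0(k/|k|))$ if $R$ is large, and the radial integral is $\frac12\log t+O(1)$. This gives the second formula in 1).
\end{proof}

\subsection{Example}

Consider the anharmonic chain
\[
\diff u_x=\big[V'(u_{x+1}-u_x)-V'(u_x-u_{x-1})\big]\diff t+\sigma\,\diff W_x,\qquad x\in\Z,
\]
driven by independent fBms. Here $d=m=1$, $\rho=0$, $\chi=2H-\frac12$ and $L_0(\kappa)=\bar a\kappa^2$ for a number $\bar a\ge\lambda$. Put $\Sigma_H:=(2\pi)^{-1}\int_\R X_1(\kappa^2)\,\diff\kappa$, which is finite for $H>\frac14$. Theorems~\ref{thm:main} and~\ref{thm:steady}, Corollary~\ref{cor:clt} and~\eqref{fou} give, as $t\to\infty$,
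\[
\e\,u_0(t)^2\sim\begin{cases}\e U^2\in(0,\infty)&\text{if }0<H<\frac14,\\[2pt] \dfrac{\sigma^2}{8\sqrt{\pi\bar a}}\,\log t&\text{if }H=\frac14,\\[8pt] \dfrac{\sigma^2\Sigma_H}{\sqrt{\bar a}}\,t^{2H-1/2}&\text{if }\frac14<H<\frac34.\end{cases}
\]
The threshold $H=\frac14$ and the exponent are those found for the harmonic chain in~\cite{Ikeda2}. For $H\ge\frac34$ the order $t^{2H-1/2}$ is still correct by Theorem~\ref{thm:main}. But the strain of the harmonic chain now grows with time, so the behavior of $V$ at infinity matters. The value $H=\frac34$ is the crossover predicted in~\cite{AL}. The next result shows that the threshold $\chi=1$ in Theorem~\ref{thm:harmonic} cannot be raised.

\begin{prop}\label{prop:fail}
There is a smooth even potential with $1\le V''\le3$ such that, for every $H\in(\frac34,1)$, the ratio $\e\,u_0(t)^2/t^\chi$ has no limit as $t\to\infty$. In particular, there is no harmonic chain $\bar u$ with $\e|u_0(t)-\bar u_0(t)|^2=o(t^\chi)$.
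\end{prop}

\begin{proof}
Let $V'(z):=z\,K(z)$ with $K(z):=2+\frac12\sin\log\log(e^2+z^2)$. Since $|zK'(z)|\le\frac12$, we have $1\le V''\le3$. Given $t$, put $R:=t^{(\chi-1)/2}$, and let $\bar u$ be the harmonic chain with stiffness $K(R)$ and the same noise. By~\eqref{covariance}, $\nabla\bar u(s,0)$ is Gaussian with variance at most
\[
C\int_\T k^2\min\{t,k^{-2}\}^{2H}\diff k\le CR^2\qquad\text{for }s\le t.
\]
As $R\to\infty$, we have $K(Rz)-K(R)\to0$ locally uniformly in $z\ne0$. Together with the bounded fourth moments of $\nabla\bar u/R$, this shows that $E:=V'(\nabla\bar u)-K(R)\nabla\bar u$ satisfies $\sup_{s\le t}\|E(s)\|^2=o(R^2)$.

The difference $w:=u-\bar u$ solves $\dot w=-\nabla^*(a\nabla w+E)$ with an admissible $a$. Hence~\eqref{energy} gives $\|w(t)\|^2=o(tR^2)=o(t^\chi)$. The computation of the harmonic variance in Corollary~\ref{cor:clt} only requires $\chi>0$, and it is uniform for stiffnesses in $[\frac32,\frac52]$. Therefore
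\[
t^{-\chi}\,\e\,u_0(t)^2=\sigma^2\Sigma_H\,K(R)^{-1/2}+o(1).
\]
The right side has no limit, because $K(R)$ oscillates between $\frac32$ and $\frac52$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outlook}\label{sec:outlook}

We have determined the lower critical dimension for uniformly convex crystals and, for $\chi<1$, their large-scale fluctuations. Several questions remain within this class. We do not know whether the harmonic approximation holds at $\chi=1$. Theorem~\ref{thm:harmonic} comes without a rate, since $V''$ is only assumed to be continuous. The bound on the order parameter in Theorem~\ref{thm:main} is probably far from optimal: for quadratic potentials, $M_t(q)$ decays exponentially in $\psi(t)$.

It would also be desirable to remove the upper bound on $V''$, in order to include the polynomial potentials of~\cite{AL}. The finite-volume inequality~\eqref{trace} uses only the lower bound, but our proof of (B3) uses both.

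The most difficult extension is to drop convexity, as is required for spin systems and for crystals with dislocations. The results of~\cite{MK} indicate that rare local rearrangements can then act as a white noise, so that~\eqref{dc} may describe only a long intermediate range of scales.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The Malliavin Derivative of the Solution}

\begin{prop}\label{prop:malliavin}
For all $t\ge0$ and $x\in\Z^d$, the components of $u(t,x)$ belong to $\mathbb D^{1,2}$, and
\[
D_{s,y}u(t,x)=\sigma\,\ind_{[0,t]}(s)\,P(t,s;x,y),
\]
where $P$ is the propagator for $a=V''(\nabla u)$. The same holds for $\bar u$ with $a=\bar a$.
\end{prop}

\begin{proof}
Let $h:=t/n$ and consider the Euler scheme $u^n_0=0$,
\[
u^n_{j+1}=u^n_j-h\nabla^*V'(\nabla u^n_j)+\sigma\big(W((j+1)h)-W(jh)\big).
\]
Then $u_j^n-\sigma W(jh)$ is the Euler scheme for an ordinary differential equation in the weighted space of Section~\ref{sec:background}. The right side of this equation is continuous in time and globally Lipschitz. Hence $\max_{j\le n}|u^n_j(y)-u(jh,y)|\to0$ almost surely for every $y$. By Gronwall's lemma and dominated convergence, the limit also holds in $L^2(\Omega)$.

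The variable $u^n_n(x)$ is a $C^1$ function, with bounded derivative, of finitely many increments of $W$. Put $A_j:=\nabla^*V''(\nabla u_j^n)\nabla$. The chain rule gives $D_{s,y}u_n^n(x)=\sigma P^n(s;x,y)$, where
\[
P^n(s):=(1-hA_{n-1})\cdots(1-hA_{j+1})\qquad\text{for }s\in(jh,(j+1)h],\quad0\le j<n,
\]
and $P^n(s):=0$ for $s\notin(0,t]$. We expand the product. The term of order $i$ has norm at most $(Ct)^i/i!$ on $\ell^\infty$. Its row $x$ involves only finitely many sites, and it converges almost surely, as a Riemann sum, to the corresponding term of the Dyson series. So for $s\in(0,t]$ and all $k$,
\[
\sum_yP^n(s;x,y)e^{ik\cdot y}\to\sum_yP(t,s;x,y)e^{ik\cdot y}\qquad\text{almost surely}.
\]
As a function of $s$, the left side has supremum and total variation bounded by a deterministic constant $C_t$, uniformly in $n$ and $k$. Its Fourier transform in time is therefore at most $C_t/(1+|\omega|)$. The square of this bound is integrable against $\varpi$ on $\R\times\T$, since $0<H<1$ and $\rho<d/2$. By dominated convergence, $Du_n^n(x)$ converges in $L^2(\Omega;\cH)$ to the asserted kernel, and the claim follows because $D$ is closed. The argument only uses that $V'$ is $C^1$ with bounded derivative, so it also applies to the map $p\mapsto\bar ap$.
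\end{proof}

\end{document}
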